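\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HS}{\mathbb{R}^3_-}
\newcommand{\sg}{\widehat{\nabla}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bff}{\bm{f}}
\newcommand{\bn}{\bm{n}}
\newcommand{\be}{\bm{e}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bphi}{\bm{\varphi}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness for elastic dislocations]{A short proof of uniqueness for elastic dislocations in a half space}
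\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aspri, Beretta, Mazzucato and de Hoop showed that a buried piecewise-linear fault, and a tangential slip on it, are determined by the displacement on an open patch of the surface of an isotropic half space with Lipschitz Lam\'e parameters. We give a short proof of this theorem, including the well-posedness of the direct problem. The slip need not vanish at the edge of the fault, so the displacement may have infinite energy. One multiplicative trace inequality solves the direct problem and also controls the singularities that arise in the inverse problem. Apart from textbook elliptic estimates, the only outside result we use is unique continuation for the Lam\'e system.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the recovery of a buried fault from the static deformation that it causes at the surface of the Earth. The Earth is represented by the half space $\HS=\{x_3<0\}$, filled with an isotropic material whose elasticity tensor $\CC$ is known and Lipschitz continuous. The fault is a bounded Lipschitz surface $S$ with $\overline S\subset\HS$ and unit normal $\bn$. A slip $\bg$ on $S$ produces a displacement $\bu$ governed by
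\begin{equation}\label{eq:P}
\begin{cases}
\dive(\CC\sg\bu)=\bm 0 & \text{in }\HS\setminus\overline S,\\
(\CC\sg\bu)\be_3=\bm 0 & \text{on }\{x_3=0\},\\
[\bu]_S=\bg,\quad [(\CC\sg\bu)\bn]_S=\bm 0,
\end{cases}
\end{equation}
where $[\,\cdot\,]_S$ is the value on the side into which $\bn$ points minus the value on the other side. In the \emph{direct problem} one computes $\bu$ from $S$ and $\bg$. In the \emph{inverse problem} one seeks $S$ and $\bg$, given $\bu$ on an open subset $\Sigma$ of $\{x_3=0\}$.

Aspri, Beretta, Mazzucato and de Hoop \cite{ABMH} treated both problems for slips in $H^{1/2}(S)$. They constructed a unique very weak solution of \eqref{eq:P} \cite[Theorem 3.11]{ABMH}. They then showed that the data determine $S$ and $\bg$ when the faults are piecewise-linear graphs and the slips are bounded, tangential and of full support \cite[Theorem 5.1]{ABMH}. We reprove both results under the same hypotheses.

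The difficulty is that $\bg$ need not vanish on $\partial S$. Okada's formulas \cite{Okada} show that even a constant slip on a rectangle gives an unbounded displacement, and in general the energy is infinite. Other uniqueness theorems work with finite energy. Volkov, Voisin and Ionescu \cite{VVI} consider planar faults in a homogeneous medium. Aspri, Beretta and Mazzucato \cite{ABM} allow layered media and Lipschitz graphs, for slips in $H^{1/2}_{00}(S)$. Diao, Liu and Meng \cite{DLM} use corners of the fault, with constant Lam\'e parameters. None of these contains the theorem of \cite{ABMH}; see \cite[Section 2]{ABLM} for a comparison of the two settings.

To solve the direct problem, \cite{ABMH} proves a density theorem for the maximal domain of the Lam\'e operator and a generalized Green formula, interpolates between weighted spaces of negative order, and recovers the transmission conditions through traces of negative order. We need none of these. As in \cite{ABMH}, the solution is defined by the transposition method of Lions and Magenes \cite{LM}, but we derive its properties from a single elementary inequality, Lemma \ref{lem:key}, applied to different test sources. The jump condition follows by lifting the slip locally, in the manner of \cite{Zw}.

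For the inverse problem we keep the outline of \cite{ABMH}. The difference $\bw$ of two solutions with the same data vanishes outside the faults by unique continuation. It is a rigid motion in any region $D$ that the faults enclose, and the direction of the slip forces this motion to be zero. In \cite{ABMH} rigidity is inferred directly from the vanishing of the traction on $\partial D$. This step needs an argument, because $\bw$ is not known to lie in $H^1(D)$, and $D$ need not be a Lipschitz domain. Lemma \ref{lem:key} supplies one. Together with a Campanato iteration \cite{Cam}, it shows that $\bw$ is bounded in mean near the faults. The edges of $D$ can then be removed by a cutoff, as in the classical theory of removable singularities \cite{Ser}. The argument is the same for any number of enclosed regions, so there are no cases to distinguish.

Section \ref{sec:notation} fixes the notation. Section \ref{sec:direct} treats the direct problem, and Section \ref{sec:inverse} states and proves the uniqueness theorem.

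\section{Notation and function spaces}\label{sec:notation}

Vectors are written in bold, $\sg\bv$ is the symmetric part of $\nabla\bv$, and $B_r(\bx)$ is an open ball. A norm without a subscript is that of $L^2(\HS)$. Let $\varrho(\bx)=(1+|\bx|^2)^{1/2}$. For an integer $m\ge0$, the Hilbert space $H^m_\alpha$ consists of the fields $\bv$ on $\HS$ with
\[
\varrho^{\alpha-m+|\kappa|}\partial^\kappa\bv\in L^2(\HS)\qquad\text{for }|\kappa|\le m.
\]
The dual of $H^0_1$ is $H^0_{-1}$. We write
\[
X=H^1_0=\{\bv:\ \bv/\varrho\in L^2(\HS),\ \nabla\bv\in L^2(\HS)\};
\]
the subscript is a weight, and no boundary condition is imposed. Restrictions of fields in $C^\infty_c(\RR^3)$ are dense in $X$, and the inequalities of Hardy, Sobolev and Korn give
\begin{equation}\label{eq:korn}
\|\bv\|_X+\|\bv\|_{L^6(\HS)}\le C\|\sg\bv\|,\qquad \bv\in X
\end{equation}
(see \cite{Han} and \cite[Theorem 2.10]{ADR}).

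For $0<s<1$, the space $H^s_\alpha$ consists of the restrictions to $\HS$ of the fields $\bv$ on $\RR^3$ such that $\varrho^{\alpha-s}\bv\in L^2(\RR^3)$ and $|\varrho^\alpha\bv|_s<\infty$, where
\[
|\bm F|_s^2=\iint_{\RR^3\times\RR^3}\frac{|\bm F(\bx+\bh)-\bm F(\bx)|^2}{|\bh|^{3+2s}}\,d\bx\,d\bh .
\]

\section{The direct problem}\label{sec:direct}

\subsection{Assumptions and standard estimates}

The elasticity tensor is $\CC\mathbf A=\lambda(\operatorname{tr}\mathbf A)\mathbf I+\mu(\mathbf A+\mathbf A^T)$. As in \cite{ABMH}, the Lam\'e parameters are Lipschitz and satisfy
\begin{equation}\label{eq:lame}
\mu\ge\alpha_0>0,\qquad 3\lambda+2\mu\ge\beta_0>0,\qquad
|\lambda|+|\mu|+\varrho\,(|\nabla\lambda|+|\nabla\mu|)\le M .
\end{equation}
The fault $S$ is a bounded oriented Lipschitz surface with $\overline S\subset\HS$. Thus $\overline S$ is covered by finitely many Lipschitz graphs, and each point of $S$ has arbitrarily small neighborhoods $U$ that $S$ divides into two Lipschitz domains $U^\pm$, with $\bn$ pointing into $U^+$. Set
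\[
L\bv=-\dive(\CC\sg\bv),\qquad a(\bv,\bphi)=\int_{\HS}\CC\sg\bv:\sg\bphi\,d\bx .
\]
By \eqref{eq:korn} and the Lax--Milgram theorem there is an isomorphism $T:X'\to X$ with $a(T\bff,\bphi)=\langle\bff,\bphi\rangle$ for all $\bphi\in X$.

We use the standard $H^2$ estimate in the following form. Let $\bx\in\overline{\HS}$, $R\le\varrho(\bx)/2$ and $\Omega_R=B_R(\bx)\cap\HS$. Suppose that $\bv\in H^1(\Omega_R)$, $\bff\in L^2(\Omega_R)$, and $a(\bv,\bphi)=\int_{\Omega_R}\bff\cdot\bphi$ for all $\bphi\in C_c^\infty(B_R(\bx))$. Then
\begin{equation}\label{eq:H2}
R\|\nabla\bv\|_{L^2(\Omega_{R/2})}+R^2\|\nabla^2\bv\|_{L^2(\Omega_{R/2})}
\le C\big(\|\bv\|_{L^2(\Omega_R)}+R^2\|\bff\|_{L^2(\Omega_R)}\big).
\end{equation}
For $R=1$ this is Caccioppoli's inequality combined with interior and Neumann boundary regularity \cite[Theorems 4.16 and 4.18]{McL}. The general case follows by scaling, since $R|\nabla\CC|\le C$ on $\Omega_R$. The constant depends only on $\alpha_0,\beta_0,M$.

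\subsection{The very weak formulation}

Let $V=\{\bv\in H^2_1:\ (\CC\sg\bv)\be_3=\bm0\text{ on }\{x_3=0\}\}$, and for $\bg\in L^2(S)$ put
\[
\ell_{\bg}(\bv)=\int_S\bg\cdot(\CC\sg\bv)\bn\,d\sigma .
\]
Our notion of solution is that of \cite{ABMH}, where \eqref{eq:P} is written as the source problem $\dive(\CC\sg\bu)=\dive(\CC(\bg\otimes\bn)\delta_S)$.

\begin{definition}
A field $\bu\in H^0_{-1}$ is a \emph{very weak solution} of \eqref{eq:P} if $\int_{\HS}\bu\cdot L\bv\,d\bx=\ell_{\bg}(\bv)$ for every $\bv\in V$.
\end{definition}

If $\bv\in V$, then $L\bv\in H^0_1\subset X'$ by \eqref{eq:lame}, and $TL\bv=\bv$ by Green's formula. Conversely, let $\bff\in H^0_1$ and $\bv=T\bff$. Divide \eqref{eq:H2} by $R=\varrho(\bx)/2$, square, and sum over a covering with bounded overlap. This gives $\|\varrho\nabla^2\bv\|\le C(\|\bv/\varrho\|+\|\varrho\bff\|)<\infty$, so $\bv\in V$ and $L\bv=\bff$. Hence $\bu\in H^0_{-1}$ is a very weak solution if and only if
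\begin{equation}\label{eq:dual}
\int_{\HS}\bu\cdot\bff\,d\bx=\ell_{\bg}(T\bff)\qquad\text{for all }\bff\in H^0_1 .
\end{equation}

\subsection{Well-posedness}

The following inequality is the basis of the paper.

\begin{lemma}\label{lem:key}
Let $E\subset\overline S$ be compact and let $N\subset\HS$ be a bounded open neighborhood of $E$. There is a constant $C$ such that
\begin{equation}\label{eq:key}
|\ell_{\bg}(T\bff)|\le C\,\|\bg\|_{L^2(S)}\,\|\bff\|_{X'}^{1/2}\big(\|\bff\|_{X'}+\|\bff\|_{L^2(N)}\big)^{1/2}
\end{equation}
for all $\bg\in L^2(S)$ supported in $E$ and all $\bff\in X'$ whose restriction to $N$ is in $L^2(N)$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(N)$ equal to $1$ near $E$, and let $\mathbf A=\chi\nabla(T\bff)$. Then $\|\mathbf A\|\le C\|\bff\|_{X'}$, and \eqref{eq:H2} gives $\|\nabla\mathbf A\|\le C(\|\bff\|_{X'}+\|\bff\|_{L^2(N)})$. On a Lipschitz graph $t=\phi(\by)$ we have, for almost every $\by$,
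\[
|\mathbf A(\by,\phi(\by))|^2\le2\int_\RR|\mathbf A|\,|\partial_t\mathbf A|\,dt .
\]
Integrating in $\by$ yields $\|\mathbf A\|_{L^2(S)}^2\le C\|\mathbf A\|\,\|\nabla\mathbf A\|$. Since $|\ell_{\bg}(T\bff)|\le C\|\bg\|_{L^2(S)}\|\mathbf A\|_{L^2(S)}$, the lemma follows.
\end{proof}

\begin{theorem}\label{th:direct}
For every $\bg\in L^2(S)$, Problem \eqref{eq:P} has exactly one very weak solution $\bu=\bu_{\bg}$. It depends linearly on $\bg$ and has the following properties.
\begin{enumerate}
\item[(a)] For every ball $B_r\subset\HS$ of radius $r\le1$, we have $\|\bu\|_{L^2(B_r)}\le Cr^{1/2}\|\bg\|_{L^2(S)}$, where $C$ depends only on $S$ and $\CC$.
\item[(b)] If $\chi\in C_c^\infty(\HS)$ equals $1$ near $\supp\bg$, then $(1-\chi)\bu\in X$. Moreover, $a(\bu,\bphi)=0$ for all $\bphi\in C_c^\infty(\RR^3\setminus\supp\bg)$.
\item[(c)] If $\bg\in H^{1/2}(S)$, then each point of $S$ has a neighborhood $U$ such that $\bu\in H^1(U^\pm)$, $[\bu]_S=\bg$ on $S\cap U$, and
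\[
\int_{U\setminus S}\CC\sg\bu:\sg\bphi\,d\bx=0
\]
for all $\bphi\in H^1(U)$ with compact support in $U$.
\end{enumerate}
\end{theorem}

Part (b) is the weak form of the first two lines of \eqref{eq:P}, and part (c) is the weak form of the transmission conditions.

\begin{proof}
Since $\|\bff\|_{X'}+\|\bff\|\le C\|\varrho\bff\|$, Lemma \ref{lem:key} with $E=\overline S$ shows that $\bff\mapsto\ell_{\bg}(T\bff)$ is bounded on $H^0_1$. So exactly one $\bu\in H^0_{-1}$ satisfies \eqref{eq:dual}.

(a) If $\bff\in L^2$ is supported in $B_r$, then $\|\bff\|_{X'}\le Cr\|\bff\|$ by H\"older's inequality and \eqref{eq:korn}. Thus \eqref{eq:dual} and \eqref{eq:key} give $|\int\bu\cdot\bff|\le Cr^{1/2}\|\bg\|_{L^2(S)}\|\bff\|$.

(b) Let $\zeta=1-\chi$. For every $\bff\in X'$, the source $\zeta\bff$ vanishes on a fixed neighborhood of $\supp\bg$. By \eqref{eq:key}, the functional $\bff\mapsto\ell_{\bg}(T(\zeta\bff))$ is bounded on $X'$, so it is represented by an element of $X$. By \eqref{eq:dual}, this element is $\zeta\bu$. Given $\bphi$, choose $\chi$ to vanish near $\supp\bphi$ and take $\bff=a(\bphi,\cdot)$. Then $\zeta\bff=\bff$ and $T\bff=\bphi$, so
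\[
a(\bphi,\bu)=\langle\bff,\zeta\bu\rangle=\ell_{\bg}(\bphi)=0 .
\]

(c) Let $U$ be a small neighborhood of the point, and let $\psi\in C_c^\infty(U)$ equal $1$ near it. By (b), $\bu_{(1-\psi)\bg}$ is an $H^1$ weak solution near the point, so it suffices to treat $\bu_{\psi\bg}$. By the trace theorem there is $\bm W\in H^1(U^+)$ that vanishes near $\partial U$ and has trace $\psi\bg$ on $S\cap U$. Extend $\bm W$ by zero, and define $\bm F\in X'$ by $\langle\bm F,\bphi\rangle=\int_{U^+}\CC\sg\bm W:\sg\bphi$. For $\bv\in V$, Green's formula gives
\[
\int_{\HS}\bm W\cdot L\bv=\langle\bm F,\bv\rangle+\ell_{\psi\bg}(\bv),\qquad
\int_{\HS}T\bm F\cdot L\bv=\langle\bm F,\bv\rangle .
\]
Therefore $\bu_{\psi\bg}=\bm W-T\bm F$. This field is in $H^1(U^\pm)$ and has jump $\psi\bg$. It satisfies the integral identity by the definition of $T$. Shrinking $U$ so that $\psi=1$ on it completes the proof.
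\end{proof}

It remains to place $\bu$ in the space used in \cite{ABMH}. This fact plays no role in Section \ref{sec:inverse}.

\begin{proposition}\label{prop:frac}
The solution belongs to $H^{1/2-\varepsilon}_{-1/2-\varepsilon}$ for every $\varepsilon\in(0,1/2)$.
\end{proposition}

\begin{proof}
Let $s=1/2-\varepsilon$, so that the space is $H^s_{s-1}$. Take $\chi\in C_c^\infty(\HS)$ equal to $1$ near $\overline S$. We treat $\chi\bu$ and $(1-\chi)\bu$ separately.

Let $\bm F=\varrho^{s-1}\chi\bu$, extended by zero. For $\bm k\in L^2(\RR^3)$ and $|\bh|\le1$, the source $\bff=\varrho^{s-1}\chi\,(\bm k(\cdot-\bh)-\bm k)$ satisfies $\|\bff\|\le C\|\bm k\|_{L^2(\RR^3)}$. Moving the difference onto the test function shows that $\|\bff\|_{X'}\le C|\bh|\,\|\bm k\|_{L^2(\RR^3)}$. By \eqref{eq:dual} and \eqref{eq:key}, $\|\bm F(\cdot+\bh)-\bm F\|_{L^2(\RR^3)}\le C|\bh|^{1/2}$. Since $s<1/2$ and $\bm F\in L^2(\RR^3)$, we get $|\bm F|_s<\infty$.

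Now let $\bm F=\varrho^{s-1}\bv$, where $\bv$ is the even extension of $(1-\chi)\bu\in X$. Split the integral defining $|\bm F|_s^2$ at $|\bh|=\varrho(\bx)/2$. For smaller $|\bh|$, integrate $\nabla\bm F$ along the segment from $\bx$ to $\bx+\bh$, on which $\varrho\ge|\bh|$. For larger $|\bh|$, use the triangle inequality and $\varrho(\bx),\varrho(\bx+\bh)\le3|\bh|$. The result is
\[
|\bm F|_s^2\le C\int_{\RR^3}\big(\varrho^{2-2s}|\nabla\bm F|^2+\varrho^{-2s}|\bm F|^2\big)\,d\bx\le C\|(1-\chi)\bu\|_X^2 .\qedhere
\]
\end{proof}

\section{The inverse problem: uniqueness of the fault and the slip}\label{sec:inverse}

Fix any unit vector $\be$, and use orthogonal coordinates $(\by,t)\in\RR^2\times\RR$ with $t=\bx\cdot\be$. Let $\mathcal S$ be the class of piecewise-linear Lipschitz graphs in this frame. Its members are the surfaces
\[
S=\{(\by,\phi(\by)):\by\in\omega\},\qquad\overline S\subset\HS,
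\]
where $\omega$ is a bounded open set with Lipschitz boundary, $\phi$ is Lipschitz, and $S$ is covered by finitely many planes not parallel to $\be$. We extend $\phi$ to a Lipschitz function on $\RR^2$. Since reversing $\bn$ changes the sign of the slip, we fix the orientation by $\bn\cdot\be>0$.

\begin{theorem}[{\cite[Theorem 5.1]{ABMH}}]\label{th:main}
For $i=1,2$, let $S_i\in\mathcal S$, let $\bg_i\in H^{1/2}(S_i)\cap L^\infty(S_i)$ satisfy $\supp\bg_i=\overline{S_i}$, and let $\bu_i$ be the corresponding very weak solution of \eqref{eq:P}. Assume that both slips are tangential, or that both are normal. If $\bu_1=\bu_2$ on a nonempty open subset $\Sigma$ of $\{x_3=0\}$, then $S_1=S_2$ and $\bg_1=\bg_2$.
\end{theorem}

The traces on $\Sigma$ exist by Theorem \ref{th:direct}(b). We shall use the following unique continuation property, a consequence of the three-ball inequality of Lin, Nakamura and Wang \cite[Theorem 1.1]{LNW}.

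\begin{quote}
\emph{Let $\lambda,\mu$ be Lipschitz on a connected open set $O\subset\RR^3$, with $\mu$ and $\lambda+2\mu$ bounded below by a positive constant. If $\bv\in H^1_{\mathrm{loc}}(O)$ solves $L\bv=\bm0$ weakly and vanishes in a ball, then $\bv=\bm0$ in $O$.}
\end{quote}

Put $Z=\overline{S_1}\cup\overline{S_2}$, and let $G$ be the unbounded component of $\RR^3\setminus Z$. Any other component $D$ is bounded, with $\overline D\subset\HS$ and $\partial D\subset Z$. Fix finitely many distinct planes, none parallel to $\be$, that cover $Z$. Given $D$, let $K$ be the set of points of $\partial D$ that lie on two or more of these planes. It is a compact subset of a finite union of lines. The next lemma is a quantitative and local form of \cite[Lemma 5.3]{ABMH}.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item[(a)] There is $c>0$ such that $|B_r(\bz)\cap G|\ge c\,|B_r(\bz)|$ for all $\bz\in Z$ and $r>0$.
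\item[(b)] Let $\bz\in\partial D\setminus K$. Every small ball centered at $\bz$ misses one of $\overline{S_1},\overline{S_2}$. The other fault cuts it, along a flat disk, into a half ball in $D$ and a half ball in $G$.
\item[(c)] The normals to these disks span $\RR^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The sets $\{t>\max(\phi_1,\phi_2)\}$ and $\{t<\min(\phi_1,\phi_2)\}$ are connected, unbounded and disjoint from $Z$, so they lie in $G$. Every $\bz\in Z$ is on the boundary of one of them. Hence $\bz$ is the vertex of an open cone in $G$ with axis $\be$ or $-\be$, whose aperture depends only on the Lipschitz constants. If $\bz\in\overline{S_1}\cap\overline{S_2}$, both cones lie in $G$.

(b) A small ball $B$ centered at $\bz$ meets just one of the planes, say $P$. Each half of $B\setminus P$ lies in one component of $\RR^3\setminus Z$, and one half lies in $D$ because $\bz\in\partial D$. The rays from $\bz$ in the directions $\pm\be$ enter different halves. By the proof of (a), the other half lies in $G$, and $\bz\notin\overline{S_1}\cap\overline{S_2}$. Say $\bz\notin\overline{S_2}$, and shrink $B$ so that it misses $\overline{S_2}$. The disk $B\cap P$ separates $D$ from $G$, so it lies in $\overline{S_1}$. Its projection is open and $\omega_1$ is the interior of $\overline{\omega_1}$, so the disk lies in $S_1$.

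(c) Given $\bm a\ne\bm0$, choose a point of $D$ outside the planes and outside the null set $K+\RR\bm a$. The line through it with direction $\bm a$ meets $\partial D\setminus K$ and lies in none of the planes. So it crosses one of the disks transversally, and the normal to that disk is not orthogonal to $\bm a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\bw=\bu_1-\bu_2$. Constants may now depend on the faults and on $\|\bg_i\|_{L^\infty}$.

\smallskip
\noindent\emph{Step 1: $\bw=\bm0$ in $G\cap\HS$.}
Let $B$ be a ball centered on $\Sigma$ that misses $Z$ and satisfies $B\cap\{x_3=0\}\subset\Sigma$. Extend $\bw$ by zero to the upper half of $B$, and extend $\lambda,\mu$ evenly. Since $\bw$ has zero trace on $\Sigma$, Theorem \ref{th:direct}(b) shows that the extension is an $H^1_{\mathrm{loc}}$ weak solution in $(G\cap\HS)\cup B$. This set is connected, because $Z$ lies at a positive distance below $\{x_3=0\}$. Unique continuation proves the claim.

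\smallskip
\noindent\emph{Step 2: $\bw$ is bounded in mean near $Z$.}
Fix $r_0\le1$ smaller than the distance from $Z$ to $\{x_3=0\}$. We claim that
\begin{equation}\label{eq:mean}
m(r):=r^{-3/2}\|\bw\|_{L^2(B_r(\bz))}\le C\qquad\text{for all }\bz\in Z,\ 0<r\le r_0 .
\end{equation}
Write $B_r=B_r(\bz)$ and $\bw=\bw'+\bw''$, where $\bw'$ is produced by the parts of the two slips inside $B_r$, and $\bw''$ by the parts outside. The slips are bounded, so their $L^2$ norms on $S_i\cap B_r$ are at most $Cr$. Theorem \ref{th:direct}(a) then gives $\|\bw'\|_{L^2(B_r)}\le Cr^{3/2}$.

By Theorem \ref{th:direct}(b), $\bw''$ is a weak solution of $L\bw''=\bm0$ in $B_r$. Let $\bm p=\bw''(\bz)$ and $0<\theta\le1/4$. Estimate \eqref{eq:H2} and the embedding $H^2\subset C^{0,1/2}$ give
\[
\sup_{B_{\theta r}}|\bw''-\bm p|\le C\theta^{1/2}r^{-3/2}\|\bw''\|_{L^2(B_r)}\le C\theta^{1/2}(m(r)+1).
\]
By Step 1 and Lemma \ref{lem:geom}(a), $\bw$ vanishes on a fixed fraction of $B_{\theta r}$, so $\|\bm p\|_{L^2(B_{\theta r})}\le C\|\bw-\bm p\|_{L^2(B_{\theta r})}$. Consequently
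\[
m(\theta r)\le C(\theta r)^{-3/2}\|\bw'+(\bw''-\bm p)\|_{L^2(B_{\theta r})}\le C\theta^{1/2}m(r)+C\theta^{-3/2}.
\]
Fix $\theta$ so that $C\theta^{1/2}\le1/2$. Since $m(r_0)$ is bounded uniformly in $\bz$, iteration gives \eqref{eq:mean}.

\smallskip
\noindent\emph{Step 3: $\bw$ is a rigid motion in each bounded component $D$.}
By Lemma \ref{lem:geom}(b) and Theorem \ref{th:direct}(b),(c), the restriction $\bw|_D$ is of class $H^1$ near every point of $\overline D\setminus K$. Moreover,
\begin{equation}\label{eq:free}
\int_D\CC\sg\bw:\sg\bphi\,d\bx=0\qquad\text{for all }\bphi\in H^1(D)\text{ vanishing near }K .
\end{equation}
Indeed, by a partition of unity we may assume that $\bphi$ is supported in a small ball, either inside $D$ or as in Lemma \ref{lem:geom}(b). In the first case, apply Theorem \ref{th:direct}(b). In the second, reflect $\bphi$ across the disk and subtract the identities in Theorem \ref{th:direct}(b),(c) for $\bu_1$ and $\bu_2$. The half ball in $G$ contributes nothing, by Step 1.

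For small $\delta>0$, let $K_\delta$ be the $2\delta$-neighborhood of $K$. It is covered by at most $C/\delta$ balls of radius $3\delta$ centered on $K$, so \eqref{eq:mean} gives $\|\bw\|_{L^2(K_\delta)}\le C\delta$. Let $\eta$ be a Lipschitz cutoff with $0\le\eta\le1$ and $|\nabla\eta|\le1/\delta$, equal to $0$ near $K$ and to $1$ outside $K_\delta$. Taking $\bphi=\eta^2\bw$ in \eqref{eq:free}, we obtain
\[
\|\eta\sg\bw\|^2_{L^2(D)}\le\frac C\delta\,\|\bw\|_{L^2(K_\delta)}\,\|\eta\sg\bw\|_{L^2(D\cap K_\delta)}\le C\,\|\eta\sg\bw\|_{L^2(D\cap K_\delta)} .
\]
This shows first that $\|\eta\sg\bw\|_{L^2(D)}\le C$ for all small $\delta$, so $\sg\bw\in L^2(D)$. But then the right-hand side tends to $0$ as $\delta\to0$. Hence $\sg\bw=\mathbf 0$ in $D$, that is, $\bw=\bm b+\bm q\times\bx$ in $D$ for some $\bm b,\bm q\in\RR^3$.

\smallskip
\noindent\emph{Step 4: the rigid motion is zero.}
Consider a disk from Lemma \ref{lem:geom}(b), with normal $\bn$. On it, $\bw$ has trace $\bm0$ from $G$ and jump $\bg_1$ or $-\bg_2$. So $\bm b+\bm q\times\bx$ coincides on the disk with one of the slips, up to sign.

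If the slips are tangential, differentiate $(\bm b+\bm q\times\bx)\cdot\bn=0$ along the disk. We get $(\bm q\times\bm\tau)\cdot\bn=0$ for all $\bm\tau\perp\bn$, so $\bm q$ is parallel to $\bn$. This holds for every disk, and Lemma \ref{lem:geom}(c) forces $\bm q=\bm0$. Then $\bm b\cdot\bn=0$ for every disk, so $\bm b=\bm0$.

If the slips are normal, the same differentiation gives $(\bm q\times\bm\tau)\cdot\bm\tau'=0$ for all $\bm\tau,\bm\tau'\perp\bn$. Thus $\bm q\cdot\bn=0$ for every disk, and $\bm q=\bm0$. Then $\bm b$ is parallel to every normal, so $\bm b=\bm0$.

\smallskip
\noindent\emph{Step 5: conclusion.}
We have shown that $\bu_1=\bu_2$ almost everywhere. If a point of $S_1$ were outside $\overline{S_2}$, then $\bg_1=[\bu_1]_{S_1}=[\bu_2]_{S_1}=\bm0$ near it, contrary to $\supp\bg_1=\overline{S_1}$. By symmetry, $\overline{S_1}=\overline{S_2}$. Since $\omega_i$ is the interior of $\overline{\omega_i}$, it follows that $S_1=S_2$. Finally, $\bg_1=[\bu_1]_{S_1}=[\bu_2]_{S_2}=\bg_2$.
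\end{proof}

\begin{remark}
The direction of the slip enters only in Step 4, and some restriction on it is necessary. Let $D$ be a convex polyhedron with $\overline D\subset\HS$ and no face parallel to $\be$. Let $S_1$ and $S_2$ be the lower and upper parts of $\partial D$, and give both the same constant slip $\bm b\ne\bm0$. The divergence theorem gives $\ell_{\bg_1}(\bv)-\ell_{\bg_2}(\bv)=\int_D\bm b\cdot L\bv$ for all $\bv\in V$. So $\bu_1-\bu_2$ equals $\bm b$ in $D$ and $\bm0$ elsewhere, and the surface data coincide. A related scalar example is given in \cite[Appendix A]{VJ}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADR} Amrouche C., Dambrine M., Raudin Y.,
An $L^p$ theory of linear elasticity in the half-space.
{\it J. Differential Equations} {\bf 253}, 906--932 (2012).

\bibitem{ABLM} Aspri A., Beretta E., Lee A., Mazzucato A. L.,
A shape derivative algorithm for reconstructing elastic dislocations in geophysics.
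{\it Res. Math. Sci.} {\bf 12}, no. 2 (2025); arXiv:2410.04273.

\bibitem{ABM} Aspri A., Beretta E., Mazzucato A. L.,
Dislocations in a layered elastic medium with applications to fault detection.
{\it J. Eur. Math. Soc.} {\bf 25}, 1091--1112 (2023).

\bibitem{ABMH} Aspri A., Beretta E., Mazzucato A. L., de Hoop M. V.,
Analysis of a model of elastic dislocations in geophysics.
{\it Arch. Ration. Mech. Anal.} {\bf 236}, 71--111 (2020); arXiv:1809.08313.

\bibitem{Cam} Campanato S.,
Equazioni ellittiche del II ordine e spazi $\mathcal L^{(2,\lambda)}$.
{\it Ann. Mat. Pura Appl.} {\bf 69}, 321--381 (1965).

\bibitem{DLM} Diao H., Liu H., Meng Q.,
Dislocations with corners in an elastic body with applications to fault detection.
arXiv:2309.09706.

\bibitem{Han} Hanouzet B.,
Espaces de Sobolev avec poids. Application au probl\`eme de Dirichlet dans un demi-espace.
{\it Rend. Sem. Mat. Univ. Padova} {\bf 46}, 227--272 (1971).

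\bibitem{LNW} Lin C.-L., Nakamura G., Wang J.-N.,
Optimal three-ball inequalities and quantitative uniqueness for the Lam\'e system with Lipschitz coefficients.
{\it Duke Math. J.} {\bf 155}, no. 1 (2010); arXiv:0901.4638.

\bibitem{LM} Lions J.-L., Magenes E.,
Non-Homogeneous Boundary Value Problems and Applications, Vol. I.
Springer (1972).

\bibitem{McL} McLean W.,
Strongly Elliptic Systems and Boundary Integral Equations.
Cambridge University Press (2000).

\bibitem{Okada} Okada Y.,
Internal deformation due to shear and tensile faults in a half-space.
{\it Bull. Seismol. Soc. Amer.} {\bf 82}, 1018--1040 (1992).

\bibitem{Ser} Serrin J.,
Local behavior of solutions of quasi-linear equations.
{\it Acta Math.} {\bf 111}, 247--302 (1964).

\bibitem{VJ} Volkov D., Jiang Y.,
Stability properties of a crack inverse problem in half space.
arXiv:2009.14747.

\bibitem{VVI} Volkov D., Voisin C., Ionescu I. R.,
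Reconstruction of faults in elastic half space from surface measurements.
{\it Inverse Problems} {\bf 33}, 055018 (2017).

\bibitem{Zw} van Zwieten G. J., van Brummelen E. H., van der Zee K. G., Guti\'errez M. A., Hanssen R. F.,
Discontinuities without discontinuity: the weakly-enforced slip method.
arXiv:1304.7810.

\end{thebibliography}

\end{document}
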